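\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NRA}{NRA}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Numerical radius attainment and rank-one operators]{Numerical radius attainment, rank-one operators and the Radon-Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every real or complex Banach space without the Radon-Nikod\'ym property has an equivalent norm for which some rank-one operator is not a limit of numerical radius attaining operators. This is the converse of a theorem of Acosta and Pay\'a. Separable spaces containing $c_0$ can even be renormed so that numerical radii are attained only at eigenvectors.
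\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space over $\K=\mathbb{R}$ or $\mathbb{C}$, with unit ball $B_X$, unit sphere $S_X$ and dual $X^*$, and let $\T$ be the set of scalars of modulus one. The symbols $L(X)$ and $K(X)$ stand for the bounded and the compact operators on $X$, and $x^*\otimes y$ for the operator $x\mapsto x^*(x)y$. With
$$
\Pi(X)=\bigl\{(x,x^*)\in S_X\times S_{X^*}\,:\,x^*(x)=1\bigr\},
$$
the \emph{numerical radius} of $T\in L(X)$ is the number
$$
v(T)=\sup\bigl\{|x^*(Tx)|\,:\,(x,x^*)\in\Pi(X)\bigr\}.
$$
The operators for which this supremum is attained form the set $\NRA(X)$.

The question of whether $\NRA(X)$ is dense in $L(X)$ is due to B.~Sims (see \cite{BS}). M.~Acosta and R.~Pay\'a \cite{AP} proved that it is dense when $X$ has the Radon-Nikod\'ym property (RNP), and Acosta \cite{Ac} showed that every real Banach space can be renormed to make it dense. The first negative answers are due to Pay\'a \cite{Paya} and to Acosta, F.~Aguirre and Pay\'a \cite{AAP}. Later, \'A.~Capel, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{CMM} found a space on which a compact operator lies outside the closure of $\NRA(X)$. Like Mart\'{\i}n's example for norm attaining operators \cite{Mar}, theirs rests on the failure of the approximation property: the operator is chosen so that it is not a limit of finite-rank operators. We know of no earlier counterexample of finite rank, nor of a compact one on a space with the approximation property. A recent account of the subject is given in the introduction of \cite{KLMR}.

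Our purpose is to show that the counterexample can be taken of \textbf{rank one}, and that it exists on \textbf{every} Banach space without the RNP after an arbitrarily small change of norm. By the Acosta-Pay\'a theorem, this class of spaces cannot be enlarged. We thus obtain a characterization of the RNP, the numerical radius counterpart of the one given by J.~Bourgain \cite{Bou77} and R.~Huff \cite{Huff} in terms of norm attaining operators. It may also be compared with the theorem of Acosta and M.~Ruiz Gal\'an \cite{AR} that every non-reflexive space carries a rank-one operator which does not itself attain its numerical radius.

The examples in \cite{AAP,CMM,Paya} are sums $Y\oplus_\infty Z$, built around operators from $Z$ to $Y$ which are far from the norm attaining ones. This approach is not available in rank one, because of the Bishop-Phelps theorem. For higher finite rank the existence of such operators is a well-known problem (see \cite{KLMR}), which we do not address. Instead, we place a non-dentable convex set on the unit sphere and cut the ball with a compact family of hyperplanes. These are arranged so that a point where the numerical radius is attained would have to satisfy countably many conditions which no point of the space satisfies simultaneously.

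Section~\ref{sect-main} contains this construction. In section~\ref{sect-extreme} we show that much more is possible for separable spaces containing $c_0$: after renorming, $T$ attains its numerical radius only when it has an eigenvalue of modulus $v(T)$, and the numerical radius attaining operators are nowhere dense.

\section{The renorming}\label{sect-main}

This section is devoted to the following result.

\begin{theorem}\label{main}
Let $X$ be a real or complex Banach space without the RNP and let $0<\eps<1$. There are a norm $\nn{\cdot}$ on $X$ with
$$
(1+\eps)^{-1}\|x\|\leq\nn{x}\leq(1+\eps)\|x\|\qquad(x\in X)
$$
and a rank-one operator which is not in the closure of $\NRA(X,\nn{\cdot})$.
\end{theorem}

Let $L_1$ be the real space $L_1[0,1]$. A bounded real-linear operator $U:L_1\longrightarrow Z$ is \emph{representable} if there is a bounded strongly measurable $\psi:[0,1]\longrightarrow Z$ with $Ug=\int g\psi$ for all $g$. It is \emph{Dunford-Pettis} if it takes weakly compact sets to norm compact sets. The space $Z$ has the RNP exactly when every operator from $L_1$ to $Z$ is representable; see \cite{DU} for background. We will use three known facts.
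\begin{enumerate}
\item[(A)] If $Z$ fails the RNP, then some Dunford-Pettis operator from $L_1$ to $Z$ is not representable (Bourgain \cite{Bou80}).
\item[(B)] Every separable infinite-dimensional Banach space $Y$ has a biorthogonal system $(e_k,e_k^*)$ such that $\|e_k\|=1$, $\sup_k\|e_k^*\|<\infty$, the $e_k$ span a dense subspace, and the $e_k^*$ separate the points of $Y$ (Ovsepian and Pe\l czy\'nski, see \cite[Theorem~1.f.4]{LT}).
\item[(C)] A continuous injection between Polish spaces has Borel range and Borel inverse (Lusin and Souslin, see \cite[\S15.A]{Kechris}).
\end{enumerate}

The proof of the theorem goes through two lemmas and a proposition. The failure of the RNP enters only through the first lemma, which is in the spirit of the extreme point characterizations of the RNP by Huff and P.~Morris \cite{HM}. No bound on the norms of the functionals is claimed.

\begin{lemma}\label{lemma-set}
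Let $Z$ be a Banach space without the RNP. There are a non-empty bounded closed convex set $E\subset Z$ and functionals $z_n^*\in Z^*$ with $z_n^*(E)\subset[-1,1]$ such that the sets
$$
E_N=\bigl\{z\in E\,:\,|z_n^*(z)|=1\text{ for all }n\leq N\bigr\}
$$
satisfy $\cconv(E_N)=E$ for every $N\in\N$ and $\bigcap_N E_N=\emptyset$.
\end{lemma}

\begin{proof}
Take $U:L_1\longrightarrow Z$ as in (A) and let $Y$ be the closed $\K$-linear span of its range. Then $Y$ is separable, and it is infinite-dimensional because $U$ is not representable. Take $(e_k,e_k^*)$ as in (B), and bounded Borel functions $\varphi_k:[0,1]\longrightarrow\K$ with
$$
e_k^*(Ug)=\int g\varphi_k\qquad(g\in L_1).
$$
The bounded sequence $(e_k^*)$ tends to zero pointwise on $Y$, hence uniformly on the compact set $U(\{g:|g|\leq1\})$. So $\|\varphi_k\|_1\longrightarrow0$, and we can choose $k_1<k_2<\cdots$ such that $\sum_n2^n|\varphi_{k_n}|$ is finite almost everywhere.

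Define $j:Y\longrightarrow\K^\N$ by $j(y)=(e_k^*(y))_k$ and put $\varphi(t)=(\varphi_k(t))_k$. By (C), the set $\Omega=\{t:\varphi(t)\notin j(Y)\}$ is Borel. We claim that it has positive measure. Otherwise, $\psi=j^{-1}\circ\varphi$ is defined almost everywhere, and it is strongly measurable by (C) and the separability of $Y$. Testing with the $e_k^*$, we get $U\chi_A=\int_A\psi$ for every measurable set $A$ on which $\psi$ is bounded. This implies that $\|\psi\|\leq\|U\|$ almost everywhere, and then that $\psi$ represents $U$, which is impossible.

By Lusin's theorem, $\Omega$ contains a compact set $K$ of positive measure, without dyadic rationals, on which every $\varphi_k$ is continuous and $\sum_n2^n|\varphi_{k_n}|$ is bounded. The Rademacher functions $r_n$ are continuous on $K$ and separate its points. The uniformly convergent series
$$
\Delta(t)=\sum_{n}\bigl(2^{-n}r_n(t)-\varphi_{k_n}(t)\bigr)e_{k_n}
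$$
defines a continuous function $\Delta:K\longrightarrow Y$. Let $P$ be the set of probability densities vanishing outside $K$, and put
$$
Vg=Ug+\int_Kg\Delta\quad(g\in P),\qquad E=\overline{V(P)}.
$$
Let $z_n^*\in Z^*$ extend $2^ne_{k_n}^*$. Then $z_n^*(Vg)=\int gr_n$ for $g\in P$, so $z_n^*(E)\subset[-1,1]$. Every $g\in P$ is a convex combination of elements of $P$ each supported in one dyadic interval of length $2^{-N}$, and $V$ maps these into $E_N$. Hence $\cconv(E_N)=E$.

Finally, suppose that $z=\lim_iVg_i$, with $g_i\in P$, belongs to every $E_N$. Along a subsequence, the measures $g_i\,dt$ converge weak$^*$ to a probability measure $\mu$ on $K$. As $|\int r_n\,d\mu|=1$ for all $n$, the measure $\mu$ is the point mass at some $t\in K$. By continuity, $e_k^*(z)=\varphi_k(t)+e_k^*(\Delta(t))$ for all $k$. That is, $\varphi(t)=j(z-\Delta(t))$, contrary to $t\in\Omega$.
\end{proof}

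We now define the norm. Let $X$ and $\eps$ be as in Theorem~\ref{main}. Until the end of its proof, $\|\cdot\|$ and $B_X$ refer to the original norm, also for functionals and operators.

Fix $\rho$ with $(1+\eps)^{-1}<\rho<1$, and take $b\in X$ and $f\in X^*$ with $\|b\|=1/\rho$, $\|f\|=\rho$ and $f(b)=1$. Scaling a non-zero functional which vanishes at $b$, we find $g\in X^*$ such that $g(b)=0$ and $h=f+g$ has norm $1+\eps/2$. Choose $u\in B_X$ such that $m=h(u)$ is real and greater than $1$, and set
$$
\gamma=\tfrac1{100}\min\{1-\rho,\,m-1\}.
$$
Note that $\gamma\leq\eps/200$, $\|g\|\leq3$ and $\re g(u)\geq m-\rho\geq200\gamma$.

The subspace $Z=\ker f\cap\ker g$ has finite codimension, so it fails the RNP and Lemma~\ref{lemma-set} applies to it. Rescaling $E$ and the $z_n^*$, we may suppose that $F=b+E$ is contained in $(1+\eps)B_X$. Write $F_N=b+E_N$, and extend each $z_n^*$ to $X$ with $z_n^*(b)=0$. On $F$ we have $f=h=1$, $g=0$ and $-1\leq z_n^*\leq1$. Put
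$$
\eta_n=\frac{\gamma}{1+\|z_n^*\|},\qquad a_n=2^{-n}\gamma\eta_n,\qquad \ell_{n,0}=0,\qquad \ell_{n,\pm1}=g+\eta_n(\pm z_n^*-f),
$$
and, for $\theta\in\Theta=\{-1,0,1\}^\N$,
$$
h_\theta=h+\sum_na_n\ell_{n,\theta_n},\qquad k_\theta=h_\theta+\sum_n\frac{a_n}{\eta_n}\ell_{n,\theta_n}.
$$
The functionals $h_\theta$ will define the norm, while the $k_\theta$ are auxiliary. Since $\sum_na_n/\eta_n=\gamma$ and $\sum_na_n\leq\gamma^2$, we have
\begin{equation}\label{eq-norms}
\begin{gathered}
\|\ell_{n,\pm1}-g\|\leq\gamma,\qquad\|\ell_{n,\pm1}\|\leq4,\\
\|h_\theta-h\|\leq\gamma,\qquad\|h_\theta\|\leq1+\eps,\qquad\|k_\theta\|\leq3.
\end{gathered}
\end{equation}
For $\xi\in F$, let $d_n(\theta,\xi)=|\theta_n|-\theta_nz_n^*(\xi)\in[0,2]$. Then $\ell_{n,\theta_n}(\xi)=-\eta_nd_n(\theta,\xi)$, and so
\begin{equation}\label{eq-onF}
h_\theta(\xi)=1-\sum_na_n\eta_nd_n(\theta,\xi)\in[\tfrac12,1],\qquad
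0\leq k_\theta(\xi)\leq1-\sum_na_nd_n(\theta,\xi).
\end{equation}

Let $C=\cconv(B_X\cup\T F)$, with Minkowski functional $\|\cdot\|_C$. Then $B_X\subset C\subset(1+\eps)B_X$ and $|f|\leq1$ on $C$. We define
$$
\nn{x}=\max\Bigl\{\|x\|_C,\ \sup_{\theta\in\Theta}|h_\theta(x)|\Bigr\}\qquad(x\in X),
$$
write $\widetilde X=(X,\nn{\cdot})$, and compute numerical radii in $\widetilde X$. By \eqref{eq-onF}, $F$ lies in the unit ball of $\widetilde X$. Therefore
\begin{equation}\label{eq-pairs}
(\xi,h_\theta)\in\Pi(\widetilde X)\quad\text{whenever }\xi\in F\text{ and }h_\theta(\xi)=1.
\end{equation}

The second lemma is the main estimate. The idea is that, for $T$ close to $f\otimes u$ and $\xi\in F$, changing a zero coordinate $\theta_n$ to $\pm1$ increases $|h_\theta(T\xi)|$ by an amount proportional to $a_n$. Changing a sign may decrease it, but this loss is controlled by $1-k_\theta(\xi)$.

\begin{lemma}\label{lemma-estimate}
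Let $T\in L(X)$ satisfy $\|T-f\otimes u\|\leq\gamma/2$. Then $v(T)\geq m-2\gamma$. Moreover, for every $\theta\in\Theta$, the seminorm
$$
p_\theta(y)=|h_\theta(Ty)|+2\gamma|k_\theta(y)|\qquad(y\in X)
$$
satisfies
$$
p_\theta\leq v(T)\ \text{ on }B_X\qquad\text{and}\qquad p_\theta\leq v(T)+2\gamma-\gamma\sum_{\theta_n=0}a_n\ \text{ on }F.
$$
\end{lemma}

\begin{proof}
As $C\subset2B_X$, we have
\begin{equation}\label{eq-T}
\|Ty-f(y)u\|\leq\gamma\qquad(y\in C).
\end{equation}
Applying \eqref{eq-pairs} to the zero sequence and any $\xi\in F$ gives $v(T)\geq|h(T\xi)|\geq m-2\gamma$. For $y\in B_X$, it follows from \eqref{eq-norms} and \eqref{eq-T} that
$$
p_\theta(y)\leq\rho(m+\gamma)+2\gamma+6\gamma\leq\rho m+9\gamma\leq m-91\gamma\leq v(T).
$$

Now fix $N\in\N$ and $\xi\in F_N$, and write $w=T\xi$. Then $\|w-u\|\leq\gamma$, $\|w\|\leq2$ and $|h_\theta(w)-m|\leq3\gamma$. Take $\lambda\in\T$ with $h_\theta(\lambda w)=|h_\theta(w)|$. We have $|\lambda-1|\leq2|h_\theta(w)-m|/m\leq6\gamma$, so $\|\lambda w-u\|\leq7\gamma$. By \eqref{eq-norms}, for every $n$,
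$$
\re\ell_{n,\pm1}(\lambda w)\geq\re g(u)-\gamma-28\gamma\geq\gamma,\qquad
|(\ell_{n,1}-\ell_{n,-1})(\lambda w)|\leq4\gamma.
$$
Define $\sigma\in\Theta$ by $\sigma_n=z_n^*(\xi)\in\{-1,1\}$ for $n\leq N$ and $\sigma_n=0$ for $n>N$. If $n\leq N$ and $\theta_n\neq0$, then $d_n(\theta,\xi)$ equals $0$ when $\theta_n=\sigma_n$ and $2$ otherwise. Hence
$$
\re(\ell_{n,\sigma_n}-\ell_{n,\theta_n})(\lambda w)\geq
\begin{cases}
\gamma&\text{if }n\leq N\text{ and }\theta_n=0,\\
-2\gamma d_n(\theta,\xi)&\text{if }n\leq N\text{ and }\theta_n\neq0,\\
-8&\text{if }n>N.
\end{cases}
$$
Since $h_\sigma(\xi)=1$, we get from \eqref{eq-pairs} that
$$
v(T)\geq\re h_\sigma(\lambda w)\geq|h_\theta(w)|+\gamma\sum_{\theta_n=0}a_n-2\gamma\sum_na_nd_n(\theta,\xi)-9\sum_{n>N}a_n.
$$
By \eqref{eq-onF}, $\sum_na_nd_n(\theta,\xi)\leq1-|k_\theta(\xi)|$, and so
$$
p_\theta(\xi)\leq v(T)+2\gamma-\gamma\sum_{\theta_n=0}a_n+9\sum_{n>N}a_n.
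$$
As $p_\theta$ is convex and continuous, this bound passes from $F_N$ to $\cconv(F_N)=F$. It remains to let $N\to\infty$.
\end{proof}

We can now exclude attainment on a whole neighbourhood of $f\otimes u$.

\begin{proposition}\label{prop}
If $T\in L(X)$ and $\|T-f\otimes u\|\leq\gamma/2$, then $T\notin\NRA(\widetilde X)$.
\end{proposition}

\begin{proof}
Suppose that $|x^*(Tx)|=v(T)$ for some $(x,x^*)\in\Pi(\widetilde X)$. In particular, $x\in C$. The functionals of $B_{\widetilde X^*}$ taking the value $1$ at $x$ form a weak$^*$-compact face, so by Bauer's maximum principle we may assume that $x^*$ is an extreme point of $B_{\widetilde X^*}$. This ball is the weak$^*$-closed convex hull of
$$
Q=C^\circ\cup\{\lambda h_\theta\,:\,\lambda\in\T,\ \theta\in\Theta\},
$$
where $C^\circ$ is the polar of $C$. The set $Q$ is weak$^*$-compact, because $\theta\mapsto h_\theta$ is continuous on the compact space $\Theta$. By Milman's theorem, $x^*\in Q$.

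If $x^*\in C^\circ$, then $\|x^*\|\leq1$, and \eqref{eq-T} gives $v(T)\leq1+\gamma<m-2\gamma$, contrary to Lemma~\ref{lemma-estimate}. So, after rotating $x$, there is $\theta\in\Theta$ with
$$
h_\theta(x)=1\qquad\text{and}\qquad|h_\theta(Tx)|=v(T).
$$
For each $n$, the functional $h_\theta-a_n\ell_{n,\theta_n}$ equals $h_{\theta'}$ for some $\theta'\in\Theta$, so its modulus at $x$ is at most $1$. Thus $\re\ell_{n,\theta_n}(x)\geq0$ for all $n$. It follows that $\re k_\theta(x)\geq1$, and
\begin{equation}\label{eq-p}
p_\theta(x)\geq v(T)+2\gamma.
\end{equation}
Since $x\in C$, Lemma~\ref{lemma-estimate} forces $\theta_n\neq0$ for every $n$.

Next we show that $x\in F$. The point $x$ is a limit of finite convex combinations
$$
x'=\alpha_0y+\sum_{j\geq1}\alpha_j\lambda_j\xi_j\qquad(y\in B_X,\ \lambda_j\in\T,\ \xi_j\in F).
$$
Lemma~\ref{lemma-estimate} gives $p_\theta(x')\leq v(T)+2\gamma-2\gamma\alpha_0$, so $\alpha_0\to0$ as $x'\to x$, by \eqref{eq-p}. For $t\in[\frac12,1]$ and $\lambda\in\T$ we have $t\re\lambda\leq1-\frac14|1-\lambda|^2$. Hence, by \eqref{eq-onF},
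$$
\re h_\theta(x')\leq1+\alpha_0-\frac14\sum_{j\geq1}\alpha_j|1-\lambda_j|^2,
$$
and the last sum also tends to zero, because $h_\theta(x)=1$. Replacing $y$ by a point of $F$ and every $\lambda_j$ by $1$, we obtain points of $F$ which converge to $x$. So $x\in F$.

Now $h_\theta(x)=1$ and \eqref{eq-onF} imply that $d_n(\theta,x)=0$ for all $n$, that is, $z_n^*(x)=\theta_n\in\{-1,1\}$. Then $x-b\in\bigcap_NE_N=\emptyset$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequalities between the two norms follow from $B_X\subset C\subset(1+\eps)B_X$ and $\|h_\theta\|\leq1+\eps$. By Proposition~\ref{prop}, the rank-one operator $f\otimes u$ has a neighbourhood disjoint from $\NRA(\widetilde X)$.
\end{proof}

\begin{corollary}\label{cor-RNP}
For a real or complex Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has the RNP;
\item[(ii)] $\NRA(Y)$ is dense in $L(Y)$ for every $Y$ isomorphic to $X$;
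\item[(iii)] $\NRA(Y)\cap K(Y)$ is dense in $K(Y)$ for every $Y$ isomorphic to $X$;
\item[(iv)] the closure of $\NRA(Y)$ contains all rank-one operators for every $Y$ isomorphic to $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The RNP is an isomorphic invariant. On a space with the RNP, every operator has arbitrarily small rank-one perturbations which attain their numerical radii \cite[Theorem~2.4]{AP}. So (i) implies (ii) and (iii). Each of these implies (iv), and (iv) implies (i) by Theorem~\ref{main}.
\end{proof}

\section{Some extreme examples}\label{sect-extreme}

On any Banach space, an operator $T$ with an eigenvalue of modulus $v(T)$ attains its numerical radius at the corresponding unit eigenvectors. We show that this may be the only way to attain it. The norm we use is modelled on that of C.~Read \cite{Read} (see also \cite{KLMW}), who added a rapidly convergent series of seminorms to the norm of $c_0$. The use of the flatness of the sphere of $c_0$ goes back to J.~Lindenstrauss \cite{Lin}, and flatness is also central in \cite{AAP,CMM,Paya}.

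\begin{theorem}\label{eigen}
Every real or complex separable Banach space $X$ containing an isomorphic copy of $c_0$ is isomorphic to a space $Y$ with the following property: if $T\in L(Y)$, $(x,x^*)\in\Pi(Y)$ and $|x^*(Tx)|=v(T)$, then $Tx=x^*(Tx)\,x$. In particular,
$$
\NRA(Y)=\bigl\{T\in L(Y)\,:\,T\text{ has an eigenvalue of modulus }v(T)\bigr\}.
$$
\end{theorem}

\begin{proof}
Copies of $c_0$ in separable spaces are complemented by Sobczyk's theorem \cite[Theorem~2.f.5]{LT}, so we may suppose that $X=c_0\oplus_\infty W$. Let $(e_k)$ be the unit vector basis of $c_0$ and let $e_k^*\in X^*$ be the coordinate functionals. Add to the $e_k^*$ countably many functionals which vanish on $c_0$ and separate the points of $W$, and let $D$ be the set of all linear combinations of this family with coefficients in $\mathbb{Q}$ (in $\mathbb{Q}+i\mathbb{Q}$ in the complex case). Then $D$ is countable, and each of its elements vanishes at all but finitely many $e_k$. If $x,u\in X$ are linearly independent, then $\{(f(x),f(u)):f\in D\}$ is dense in $\K^2$.

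Let $(f_n,g_n)$ run through $D\times D$, taking each value infinitely often. Choose $k_1<k_2<\cdots$ with $f_j(e_{k_n})=g_j(e_{k_n})=0$ for $j\leq n$, and put
$$
q_n(x)=\max\bigl\{|f_n(x)|,\ |g_n(x)|+|e_{k_n}^*(x)|\bigr\},\qquad M_n=\|f_n\|+\|g_n\|+1.
$$
Choose $a_n>0$ decreasing so fast that $\tau_n=\sum_{j>n}a_jM_j$ is finite and $\tau_n/a_n\to0$. Let $Y$ be $X$ with the equivalent norm
$$
q(x)=\|x\|+\sum_na_nq_n(x).
$$
In this proof, $\|\cdot\|$ always refers to the norm of $c_0\oplus_\infty W$. For a continuous seminorm $p$, write $\partial p(y)=\{y^*\in X^*:|y^*|\leq p,\ y^*(y)=p(y)\}$. The sums $y_0^*+\sum_na_ny_n^*$ with $\|y_0^*\|\leq1$ and $|y_n^*|\leq q_n$ form a weak$^*$-compact convex set whose support function is $q$, so this set is $B_{Y^*}$. It follows that
\begin{equation}\label{eq-sum}
\partial q(y)=\Bigl\{y_0^*+\sum_na_ny_n^*\,:\,y_0^*\in\partial\|\cdot\|(y),\ y_n^*\in\partial q_n(y)\Bigr\}.
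\end{equation}

Let $T$, $x$ and $x^*$ be as in the statement. Rotating $T$, we may suppose that $x^*(Tx)=v(T)$. Then $S=T-v(T)\Id$ satisfies $x^*(Sx)=0$ and
\begin{equation}\label{eq-diss}
\re y^*(Sy)\leq0\qquad\bigl(y\in X,\ y^*\in\partial q(y)\bigr).
\end{equation}
Multiply $x$ by a positive number so that $\|x\|=2$, and decompose $x^*\in\partial q(x)$ as $x_0^*+\sum_na_nx_n^*$ according to \eqref{eq-sum}. We must show that $u=Sx$ is zero.

If it is not, then $x$ and $u$ are linearly independent, since $x^*(u)=0\neq x^*(x)$. Take $f,g\in D$ with $(f(x),f(u))$ so close to $(\frac32,0)$, and $(g(x),g(u))$ so close to $(1,2\|S\|+2)$, that
$$
0<|g(x)|<|f(x)|<|g(x)|+1\qquad\text{and}\qquad\re(\beta g-\alpha f)(u)>2\|S\|+1,
$$
where $\alpha=|f(x)|/f(x)$ and $\beta=|g(x)|/g(x)$. Consider $n$ with $(f_n,g_n)=(f,g)$, and write $e=e_{k_n}$, $e^*=e_{k_n}^*$ and $y_\pm=x\pm e$. Recall that $f(e)=g(e)=0$. As $e_k^*(x)\to0$, the following hold when $n$ is large.
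\begin{itemize}
\item We have $\|y_\pm\|\leq2$. Since $x_0^*(y_+)+x_0^*(y_-)=4$, this gives $x_0^*\in\partial\|\cdot\|(y_\pm)$.
\item For $1\leq j<n$ we have $q_j(e)=0$, so $x_j^*\in\partial q_j(y_\pm)$.
\item The seminorm $q_n$ agrees with $|f|$ near $x$, so $x_n^*=\alpha f$.
\item We have $q_n(y_\pm)=|g(x)|+|e^*(y_\pm)|$, so $\beta g+\omega_\pm e^*\in\partial q_n(y_\pm)$ for suitable $\omega_\pm\in\T$.
\end{itemize}
Choosing any elements of $\partial q_j(y_\pm)$ for $j>n$, we obtain from \eqref{eq-sum} functionals
$$
y_\pm^*=x^*+a_n(\beta g-\alpha f+\omega_\pm e^*)+r_\pm^*\in\partial q(y_\pm),\qquad\|r_\pm^*\|\leq2\tau_n.
$$
The average of $Sy_+$ and $Sy_-$ is $u$, so \eqref{eq-diss} yields
\begin{align*}
0&\geq\tfrac12\re\bigl(y_+^*(Sy_+)+y_-^*(Sy_-)\bigr)\\
&\geq a_n\bigl(\re(\beta g-\alpha f)(u)-2\|S\|\bigr)-4\|S\|\tau_n\geq a_n-4\|S\|\tau_n.
\end{align*}
This is false for large $n$. Hence $Sx=0$.
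\end{proof}

On such a space, every operator is a limit of operators outside the closure of $\NRA(Y)$.

\begin{corollary}\label{cor-nowhere}
Let $Y$ be a space given by Theorem~\ref{eigen}.
\begin{enumerate}
\item[(a)] No non-zero nilpotent operator is in the closure of $\NRA(Y)$.
\item[(b)] $\NRA(Y)\cap K(Y)$ is closed.
\item[(c)] For every $T\in L(Y)$ and $\delta>0$ there is a finite-rank operator $R$ with $\|R\|<\delta$ such that $T+R$ is not in the closure of $\NRA(Y)$.
\end{enumerate}
In particular, $\NRA(Y)$ is nowhere dense in $L(Y)$, and $\NRA(Y)\cap K(Y)$ is nowhere dense in $K(Y)$.
\end{corollary}

\begin{proof}
Here $\|\cdot\|$ is the norm of $Y$. Call $\lambda\in\K$ an approximate eigenvalue of $T$ if $T-\lambda\Id$ is not bounded below. In that case $|\lambda|\leq v(T)$. The set $\mathcal A$ of operators $T$ having an approximate eigenvalue of modulus $v(T)$ is closed, and it contains $\NRA(Y)$ by the theorem.

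(a) If $T\in\mathcal A$ is nilpotent, then $v(T)=0$. The theorem then applies to every pair in $\Pi(Y)$, so $T=0$.

(b) Non-zero approximate eigenvalues of compact operators are eigenvalues, and operators with $v(T)=0$ attain their numerical radius. So $\NRA(Y)\cap K(Y)=\mathcal A\cap K(Y)$.

(c) Suppose that $T+R\in\mathcal A$ for all finite-rank $R$ with $\|R\|<\delta$. Take $(w,w^*)\in\Pi(Y)$ with $|w^*(Tw)|>v(T)-\delta/2$. For a suitable scalar $c$ with $\delta/2<|c|<\delta$, the operator $A=T+c\,w^*\otimes w$ satisfies $v(A)>v(T)$ and is not a multiple of $\Id$. Let $\lambda$ be an approximate eigenvalue of $A$ with $|\lambda|=v(A)$. As $T-\lambda\Id$ is bounded below and $A-T$ is compact, $\lambda$ is an eigenvalue of $A$. So $S=\lambda^{-1}A-\Id$ is non-zero and $Sx=0$ for some $x\in S_Y$.

Let $V\in L(Y)$ be such that $V-\Id$ has finite rank and sufficiently small norm. Then $VAV^{-1}\in\mathcal A$ by our assumption. This operator has the same approximate eigenvalues as $A$, so $v(VAV^{-1})\leq|\lambda|$. Therefore $S_V=VSV^{-1}$ satisfies $\re z^*(S_Vz)\leq0$ for all $(z,z^*)\in\Pi(Y)$, whence
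\begin{equation}\label{eq-expand}
\|z-S_Vz\|\geq\|z\|\qquad(z\in Y).
\end{equation}
By Mazur's theorem, we can take $y\in S_Y$, as close to $x$ as we wish, at which the norm is G\^ateaux differentiable. Let $(x,x^*),(y,y^*)\in\Pi(Y)$, and consider
$$
V_0=\Id+x^*\otimes(y-x),\qquad V=V_0+u^*\otimes y,
$$
where $u^*\in Y^*$ has small norm and $u^*(x)=0$. Then $Vx=y$, so $S_Vy=0$. By \eqref{eq-expand}, $\|y+t(z-S_Vz)\|\geq\|y+tz\|$ for all $z\in Y$ and all real $t$. Differentiating at $t=0$, we get $\re y^*(S_Vz)=0$ for all $z$. Thus $y^*\circ V=y^*\circ V_0+u^*$ vanishes on the range of $S$. As $u^*$ varies these functionals span $Y^*$, because $y^*(V_0x)=1$. So $S=0$, a contradiction.
\end{proof}

We close with the limits of Theorem~\ref{eigen}. Separability cannot simply be dropped. Indeed, if $(x,x^*),(y,x^*)\in\Pi(Y)$, then $x^*\otimes y$ attains its numerical radius at $(x,x^*)$, so the property in the theorem forces $y=x$. Hence $Y$ is strictly convex, whereas $\ell_\infty(\Gamma)$ has no equivalent strictly convex norm for uncountable $\Gamma$ \cite{Day}. Also, by Corollary~\ref{cor-RNP} and the proof of Corollary~\ref{cor-nowhere}(a), an infinite-dimensional space with this property fails the RNP. We do not know whether Theorem~\ref{eigen} extends to all separable spaces without the RNP.

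\end{document}
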